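\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{A hyperbolic group with transcendental spectral radius}
\author{Claude}
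\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a word-hyperbolic group and a finite symmetric generating
set for which the spectral radius of the simple random walk is a
transcendental number. We also obtain a torsion-free, finitely presented
small cancellation group with transcendental cogrowth.

So the algebraicity of these quantities, which holds for virtually free
groups, does not extend to hyperbolic groups.
\end{abstract}

\paragraph{Spectral radius of hyperbolic groups.} The probability that a
symmetric random walk on a group is back at the origin at time $2n$ is
roughly $\rho^{2n}$, where $\rho$ is the \emph{spectral radius} of the
walk (Kesten,~\cite{K}). Few values of $\rho$ are known. For the simple
random walk on a virtually free group, $\rho$ is an algebraic number
whatever the generating set (see~\cite{MS} and~\cite{W}).

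It is natural to ask whether the same holds for all hyperbolic groups.
Their growth rates are algebraic (\cite{C}, \cite{E}), and in the
non-elementary case their return probabilities have the same asymptotic
form $C\rho^nn^{-3/2}$ as in a free group (\cite{Go14}). The best known
instance of the problem is Sarnak's question, recorded in~\cite{GdlH},
of whether the spectral radius of the genus~$2$ surface group is
transcendental. This number lies between $0.662772$ and $0.662816$
(\cite{Go15}, \cite{N}).

Transcendental spectral radii were found only recently, outside the
class of hyperbolic groups. Kassabov and Pak~\cite{KP} proved that
$\rho$ takes uncountably many values on finitely generated groups.
Bodart and Osin~\cite{BO} then gave a finitely presented example, relying
on undecidability of its word problem, and an infinitely presented
example with decidable word problem. We settle the problem for the class
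of hyperbolic groups.

\begin{thm}
\label{thmsimple}
There exist a hyperbolic group and a finite symmetric generating set of
it such that the spectral radius of the simple random walk is
transcendental.
\end{thm}

Hyperbolic groups are finitely presented and have decidable word problem,
so this also gives a positive answer to Question~6.1 of~\cite{BO}, which
asks for an example having these two properties.

\paragraph{A small cancellation example.} Theorem~\ref{thmsimple} comes
from a more precise statement. Throughout the text, $G$ is the group
\begin{equation}
\label{defG}
G=\left\langle\, s,\ z,\ x_i\ (i\in\Z/9\Z)\ \middle|\
sx_is^{-1}=x_{i+1^2}\,x_{i+2^2}\cdots x_{i+9^2}\ (i\in\Z/9\Z)\,\right\rangle .
\end{equation}
This presentation satisfies the $C'(1/6)$ condition, and the free product
of $G$ with a free group $F_m$ of finite rank is torsion-free hyperbolic.

\begin{thm}
\label{thmmain}
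For some integer $k$, the group $\Gamma=G*F_{k-1}$ carries a symmetric
probability measure $\mu$ with rational values, whose support is finite,
generates $\Gamma$ and does not contain $e$, and whose spectral radius is
transcendental.

This spectral radius is the image of $\sum_{n\geq 1}q^{-(9^n+2n)}$, for
some integer $q\geq 2$, under a M\"obius transformation with rational
coefficients.
\end{thm}

\begin{cor}
\label{corcogrowth}
There is a surjection $F_m\to\Gamma$ whose kernel has transcendental
exponential growth rate in $F_m$.
\end{cor}

\begin{rem}
Our groups have infinitely many ends, and the generating sets are very
large and specially designed. We say nothing about the value of $\rho$
for surface groups.
\end{rem}

\paragraph{Explicit Green functions.} The subgroup $\langle x_i\rangle$
of $G$ is exponentially distorted, and because of this it is easy to
produce lacunary series by counting well-chosen closed paths in $G$. But
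the spectral radius counts \emph{all} closed paths, with positive
weights. A transcendental term is of no use if it is added to a number
about which nothing is known.

So our main tool is a symmetric irreducible walk, on a graph with a free
cocompact action of $G$, whose Green function can be written down exactly
at one value of the spectral parameter (Proposition~\ref{propexplicit}).
It rests on a local-to-global phenomenon: forbidding finitely many
subwords is enough to make all paths quasi-geodesic, and then counting
them is a finite-state problem. We show that the forbidden paths can be
cancelled by a finite-range perturbation of the walk, and that the
negative weights this requires can afterwards be removed.

\paragraph{About the proofs.} In section~\ref{sectree} we show that the
spectral radius of a suitable free product is given by a simple formula,
provided the Green function of the factor and its derivative satisfy one
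relation at one point. Section~\ref{secexplicit} constructs the explicit
Green function. Section~\ref{sectrace} constructs a small signed
operator whose inverse has transcendental trace. In
section~\ref{secend} we superpose the two, the first one dominating the
second, so that the required relation holds exactly.

Several classical ideas are used. Section~\ref{sectree} is a variant of
the usual analysis of random walks on free products (see~\cite{W}).
Section~\ref{secinverse} combines the Ihara--Bass identity for
non-backtracking paths (\cite{Bass}, \cite{Bar}) with the cluster method
of Goulden and Jackson~\cite{GJ}. Reading two quasi-geodesics
asynchronously comes from the theory of automatic groups (\cite{E}), and
correcting signs by adding states and performing elementary operations is
in the spirit of Boyle and Handelman~\cite{BH}. We prove the versions we
need. Apart from textbook facts, we rely on a theorem of McCammond and
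Wise on small cancellation diagrams and on Roth's theorem; both are
recalled where they are used.

\section{Definitions and notations}

\subsection{Spectral radius and cogrowth}

Let $\mu$ be a symmetric, finitely supported probability measure on a
group $\Gamma$. Its spectral radius
$\rho(\mu)=\lim\mu^{*2n}(e)^{1/2n}$ is the top of the spectrum of the
operator of convolution by $\mu$ on $\ell^2(\Gamma)$ (\cite{K}). The
simple random walk is the case when $\mu$ is uniform on a generating set.

Let us deduce Theorem~\ref{thmsimple} and Corollary~\ref{corcogrowth}
from Theorem~\ref{thmmain}. Take an integer $M\geq 2$ such that all the
$M\mu(g)$ are even integers. No element of the support is its own
inverse, so we can choose intervals $S_g\subset\Z/M\Z$ of cardinality
$M\mu(g)$ with $S_{g^{-1}}=-S_g$. The set $\{(g,a),\,a\in S_g\}$ is
symmetric. It generates the hyperbolic group $\Gamma\times\Z/M\Z$, since
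it projects onto a generating set of $\Gamma$ and contains two elements
differing by $(e,1)$. The uniform measure $\nu$ on this set projects to
$\mu$. As $\nu^{*2n}$ is maximal at the identity, we have
\[
\nu^{*2n}(e)\leq\mu^{*2n}(e)\leq M\nu^{*2n}(e) .
\]
Hence $\rho(\nu)=\rho(\mu)$, which gives Theorem~\ref{thmsimple}.

Next, repeating generators as needed, write
$\mu=\frac1{2m}\sum_{i=1}^m(\delta_{g_i}+\delta_{g_i^{-1}})$. Consider
the map $F_m\to\Gamma$ sending a basis to the $g_i$. Its kernel is not
trivial, as otherwise $\rho(\mu)$ would be $\sqrt{2m-1}/m$. The growth
rate $\alpha$ of this kernel, known as the cogrowth, then satisfies
Grigorchuk's formula $2m\rho(\mu)=\alpha+(2m-1)/\alpha$ (\cite{Gri}). So
$\alpha$ is transcendental.

\subsection{Periodic operators}

Let $V$ be a set on which $G$ acts freely with finitely many orbits. A
\emph{periodic operator} on $V$ is a $G$-invariant kernel
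$P\colon V\times V\to\Q$ with finitely many non-zero entries in each row.
It acts on $\ell^2(V)$. Given representatives $v_1,\ldots,v_n$ of the
orbits, we identify $P$ with the $n\times n$ matrix over $\Q G$ whose
entry $P_{ij}$ has coefficient $P_{ij}(g)=P(v_i,gv_j)$ at $g$.

For $f\in\ell^1(G)$ we set $\tau(f)=f(e)$ and
$f^*(g)=\overline{f(g^{-1})}$. We write $\scal{f}{f'}$ and $\norm{f}$ for
the scalar product and norm in $\ell^2$. For a matrix $M$ over
$\ell^1(G)$ we set
\[
\tr M=\sum_iM_{ii},\qquad \Tr M=\tau(\tr M),\qquad
\norm{M}_1=\sum_{i,j,g}\abs{M_{ij}(g)} .
\]
Closeness of matrices always refers to $\norm{\cdot}_1$. An operator is
called \emph{positive} if it is self-adjoint with spectrum in
$(0,\infty)$.

\begin{defi}
Let $P$ be a positive periodic operator on $V$.

We say that $P$ is \emph{Markovian} if $P(v,w)\leq 0$ for $v\neq w$, and
if the graph on $V$ formed by the pairs with $P(v,w)<0$ is connected.

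We say that $P$ is \emph{explicit} if all the entries of the kernels
$P^{-1}$ and $P^{-1}TP^{-1}$ are rational, for every periodic operator $T$
on $V$.
\end{defi}

The inverse of a Markovian operator is a Green function of a walk on a
weighted graph. The following is immediate from the definition.

\begin{rem}
\label{remstable}
Let $P$ be explicit. If $L$ is a positive periodic operator with periodic
inverse, then $P\oplus L$ is explicit. If $U$ is a periodic operator on
$V$ with periodic inverse, then $U^*PU$ is explicit.
\end{rem}

\subsection{The group $G$}
\label{secG}

Set $\phi(x_i)=x_{i+1}x_{i+4}\cdots x_{i+81}$. The nine relators
$sx_is^{-1}\phi(x_i)^{-1}$ have length $12$. \emph{A two-letter word
occurs at most once in these cyclic words and their inverses.} Indeed,
the two-letter subwords of the $i$-th relator which involve $s$ are
$sx_i$, $x_is^{-1}$, $s^{-1}x_i^{-1}$ and $x_{i+1}^{-1}s$. Together with
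their inverses they have eight different shapes, and each determines $i$.
The other subwords are the $x_{i+j^2}x_{i+(j+1)^2}$ with $1\leq j\leq 8$
and their inverses. There the difference $2j+1$ of the indices modulo $9$
determines $j$, and then $i$.

So pieces have length at most $1$ and no relator is a proper power. Hence
$G$ is torsion-free and hyperbolic (see~\cite{LS} for small cancellation
theory).

The positive words $\phi(x_i)$ have distinct first letters and distinct
last letters. So $\phi$ defines an endomorphism of the free group $F$ on
the $x_i$ which multiplies all lengths by $9$, and is in particular
injective. Thus $G=G_1*\langle z\rangle$, where $G_1=\langle F,s\rangle$
is an ascending HNN extension of $F$. The group $F$ embeds in $G$, we
have $s^nws^{-n}=\phi^n(w)$ for $w\in F$ and $n\geq0$, and considering the
exponent sum of $s$ shows that $F\cap\langle s\rangle=\{e\}$.

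We denote by $\Sigma$ the set of elements of $G$ of length at most $2$.

\section{Spectral radius of a tree of copies}
\label{sectree}

The goal of this section is to reduce Theorem~\ref{thmmain} to the
construction of one matrix over $\Q G$.

\begin{prop}
\label{proptree}
Let $P$ be a Markovian $k\times k$ matrix over $\Q G$, with $k\geq2$.
Suppose that there is a number $\theta$ such that for every vertex $v$,
\begin{equation}
\label{critical}
P^{-1}(v,v)=\theta\qquad\text{and}\qquad P^{-2}(v,v)=\frac{k}{k-1}\,\theta^2 .
\end{equation}
Then $\Gamma=G*F_{k-1}$ carries a symmetric probability measure $\mu$
with rational values, whose support is finite, generates $\Gamma$ and
does not contain $e$, such that
\[
\rho(\mu)=\frac1{m_1}\left(m_0-\frac{k-1}{\theta}\right)
\]
for some positive rational numbers $m_0,m_1$.
\end{prop}

\begin{proof}
Let $b_2,\ldots,b_k$ be a basis of $F_{k-1}$, let $b_1=e$, and set
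\[
H=\sum_{i,j}b_i^{-1}P_{ij}\,b_j\in\Q\Gamma .
\]
To each coset $\gamma G$ attach the \emph{block}
$\{\gamma gb_i,\ g\in G,\ 1\leq i\leq k\}\subset\Gamma$, which is a copy
of the vertex set of $P$. Each element of $\Gamma$ lies in $k$ blocks.
The incidence graph between elements and blocks is a tree: it is the
Bass--Serre tree of the graph of groups made of two vertices, with groups
$\{e\}$ and $G$, joined by $k$ edges. The operator with kernel
$H(x^{-1}y)$ is the sum of one copy of $P$ on each block, so that
\[
\scal{f}{Hf}=\sum_{B\text{ block}}\scal{f|_B}{Pf|_B},\qquad f\in\ell^2(\Gamma).
\]
Since $P$ is Markovian, $H=m_0-m_1\mu$ with $m_0,m_1,\mu$ as in the
statement. We have to show that the bottom of the spectrum of $H$ is
$(k-1)/\theta$.

Root the tree at $e$ and let $o_B$ be the element of the block $B$ which
is nearest to the root. Each $x\neq e$ is equal to $o_B$ for $k-1$ blocks
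$B$, and $e$ for $k$ blocks. The Cauchy--Schwarz inequality gives
\[
f(o_B)^2\leq P^{-1}(o_B,o_B)\,\scal{f|_B}{Pf|_B}=\theta\,\scal{f|_B}{Pf|_B},
\]
and summing over $B$ we get $\scal{f}{Hf}\geq\frac{k-1}\theta\norm{f}^2$.

Conversely, let $0<\lambda<1$. Define $f$ inductively by $f(e)=1$ and
\[
f|_B=f(o_B)\left(\frac\lambda\theta\,P^{-1}\delta_{o_B}+(1-\lambda)\,\delta_{o_B}\right).
\]
By~\eqref{critical} we have $\sum_{w\neq v}P^{-1}(v,w)^2=\theta^2/(k-1)$.
So the sum of $f^2$ over $B\setminus\{o_B\}$ is
$\lambda^2f(o_B)^2/(k-1)$, and
\[
\norm{f}^2=1+\frac{k}{k-1}\sum_{j\geq1}\lambda^{2j}.
\]
This is finite, and tends to infinity when $\lambda\to1$. On the other
hand,
\[
\scal{f|_B}{Pf|_B}
=f(o_B)^2\left(\frac{\lambda^2+2\lambda(1-\lambda)}{\theta}+(1-\lambda)^2P(o_B,o_B)\right).
\]
Hence $\scal{f}{Hf}=\big((k-1)\norm{f}^2+1\big)\big(1/\theta+o(1)\big)$ as
$\lambda\to1$, which ends the proof.
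\end{proof}

\section{An explicit Green function}
\label{secexplicit}

Here we prove the following.

\begin{prop}
\label{propexplicit}
For some integer $n$, there exist $n\times n$ matrices $P_+$ over $\Q G$,
arbitrarily close to the identity, which are both Markovian and explicit,
and such that $(P_+)_{ii}(g)<0$ for all $i$ and all
$g\in\Sigma\setminus\{e\}$.
\end{prop}

We start from the inverse, which we define as a sum over a family of
quasi-geodesics. We then check that it is the inverse of a periodic
operator, and finally we correct the signs of this operator.

\subsection{Admissible paths}

Consider the Cayley complex of the presentation~\eqref{defG}. A
\emph{corner} is a vertex of a face, together with the two edges of this
face which meet there. By section~\ref{secG}, two edges meeting at a
vertex form at most one corner. There are $9\times12=108$ orbits of
corners under $G$. Number them from $1$ to $108$, and let $m(c)$ be the
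number of the orbit of the corner $c$.

Let $Y$ be the Cayley graph with each edge subdivided into $216$ edges,
and let $d$ be its graph metric. We also write $Y$ for its vertex set, on
which $G$ acts freely. For a corner $c$, let $I_c$ be the segment of $Y$
centred at the vertex of $c$ and extending for $m(c)$ edges of $Y$ along
each side of $c$. The subdivision ensures two things:
\begin{itemize}
\item segments $I_c$ centred at different vertices have no common edge;
\item an edge of $Y$ is one of the two extreme edges of $I_c$ for at most
one corner $c$ (different corners at the same vertex lie in different
orbits).
\end{itemize}

\begin{defi}
A \emph{run of order $j\geq1$} is a non-backtracking path in $Y$ which
follows the boundary of a face, possibly several times round, through $j$
consecutive corners $c_1,\ldots,c_j$, and which begins with $I_{c_1}$ and
ends with $I_{c_j}$.

A path in $Y$ is \emph{admissible} if it is non-backtracking and none of
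its subpaths is a run of order $8$.
\end{defi}

\begin{lem}
\label{lemqg}
Admissible paths are quasi-geodesics, with uniform constants.
\end{lem}

\begin{proof}
Subpaths of admissible paths are admissible, and up to a bounded error we
may consider only paths joining two elements of $G$. Such a path reads a
reduced word $w$. No subword of $w$ of length $9$ occurs in a cyclic
relator or its inverse, since it would contain a run of order $8$. Let
$w'$ be a geodesic word equal to $w$ in $G$; it has the same property. We
show that $\abs{w}\leq4\abs{w'}$.

Take a reduced van Kampen diagram with boundary word $ww'^{-1}$. A
\emph{spur} is a vertex of valence $1$. By a \emph{shell} we mean a face
whose boundary consists of one subpath of the boundary of the diagram (its
outer path) and at most three pieces. By Theorem~9.4 of~\cite{MW}, a
reduced diagram over a $C(6)$ presentation is of one of the following
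kinds: a single vertex or face; a ladder, that is, a chain of faces and
edges in which each member meets only the previous and the next one, with
a spur or shell at each end; or a diagram having at least three spurs or
shells.

Here the outer path of a shell has length at least $9$, so it contains in
its interior one of the two points of the boundary where $w$ meets $w'$.
A spur must be one of these two points. This rules out the third kind,
and shows that a ladder has one of these points at each end. So each face
is bounded by at most two interior edges, a subword of $w$ of length at
most $8$, and hence at least $2$ letters of $w'$. An edge lying in no
face is read by both $w$ and $w'$. The inequality follows.
\end{proof}

For $t>0$ and $x,y\in Y$ we set
\[
K(x,y)=\sum_{\gamma}t^{\abs{\gamma}},
\]
where $\gamma$ ranges over the admissible paths from $x$ to $y$,
including the path of length $0$ if $x=y$. This kernel is symmetric. The
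degrees in $Y$ are at most $22$, so its rows are summable for $t<1/22$.

\begin{lem}
\label{lemrational}
If $t<1/22$ is rational, then all entries of $K$ and of $KTK$ are
rational, for every periodic operator $T$ on $Y$.
\end{lem}

\begin{proof}
By Lemma~\ref{lemqg} each entry of $K$ is a finite sum. Now fix $T$ and
$x,x'\in Y$. Then $KTK(x,x')$ is the sum of
$t^{\abs\gamma+\abs{\gamma'}}T(y,y')$ over all pairs of admissible paths
$\gamma,\gamma'$ starting at $x,x'$, where $y,y'$ are their endpoints.
This series converges absolutely for $\abs t<1/22$, so it is enough to
prove that it belongs to $\Q(t)$. Consider a pair with $T(y,y')\neq0$.
Below, ``bounded'' means bounded in terms of $x$, $x'$ and $T$.

First, there are a constant $R\geq d(x,x')$, independent of the pair, and
a non-decreasing function $J$ such that
$d(\gamma_i,\gamma'_{J(i)})\leq R$ for all $i$. Indeed $Y$ is hyperbolic,
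so by Lemma~\ref{lemqg} and the Morse lemma each $\gamma_i$ is at bounded
distance from some $\gamma'_{j(i)}$. Suppose that $i<i'$ and
$j(i')<j(i)$. The Morse lemma applied to $\gamma[0,i]$ and
$\gamma'[0,j(i)]$ shows that $\gamma_{i'}$ is at bounded distance from
$\gamma[0,i]$, so $i'-i$ is bounded. Hence we can take
$J(i')=\max_{i\leq i'}j(i)$.

Now read the pair as follows. Start with $i=j=0$. As long as
$i<\abs\gamma$, increase $i$ by $1$ if $d(\gamma_i,\gamma'_j)\leq R$, and
increase $j$ by $1$ otherwise. By induction $j\leq J(i)$ at all times, so
this makes sense. When a value $i$ is first reached, say with $j=j_0$,
both $\gamma'_{j_0}$ and $\gamma'_{J(i)}$ are within $R+1$ of $\gamma_i$.
So $J(i)-j_0$ is bounded, and $d(\gamma_i,\gamma'_j)$ stays below some
constant $R'$ during the whole process.

Let $\ell$ be the maximal length of a run of order $8$. The \emph{state}
of the process consists of the $G$-orbit of the pair of paths
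$\big(\gamma[\max(0,i-\ell),i],\,\gamma'[\max(0,j-\ell),j]\big)$, together
with a flag telling whether the last step increased $j$. There are
finitely many possible states with $d(\gamma_i,\gamma'_j)\leq R'$. A
state determines which path is to be extended, and by which edges it can
be extended while staying admissible. So the states are the vertices of a
finite directed graph.

Give final weight $0$ to the states in which the last step increased $j$.
To any other state give the final weight
$\sum t^{\abs{\gamma''}}T(\gamma_i,y')$, where $\gamma''$ ranges over the
admissible continuations of $\gamma'[0,j]$ and $y'$ is the endpoint of
$\gamma''$. By Lemma~\ref{lemqg} this is a polynomial in $t$. Each pair
$(\gamma,\gamma')$ with $T(y,y')\neq0$ corresponds to exactly one walk in
the finite graph and one such continuation. So $KTK(x,x')$ is the sum,
over the walks issued from the initial state, of $t^{\text{length}}$ times
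the final weight. This lies in $\Q(t)$.
\end{proof}

\subsection{Inverting the sum over admissible paths}
\label{secinverse}

\begin{lem}
\label{leminverse}
For small $t$ we have $K^{-1}=I-X$, where $X$ is a symmetric
$G$-invariant kernel with entries in $\Q(t)$ satisfying, as $t\to0$,
\[
X(x,y)=\begin{cases}
O(t^2)&\text{if }x=y,\\
t+O(t^2)&\text{if }d(x,y)=1,\\
O(t^{d(x,y)+5})&\text{if }2\leq d(x,y)\leq1296,\\
0&\text{if }d(x,y)>1296.
\end{cases}
\]
In particular $I-X$ is explicit for small rational $t>0$.
\end{lem}

\begin{proof}
Define integers $a_j$ by $a(u)=\sum a_ju^j=-(1-u)u^8/(1-u^8)$. They
vanish for $j<8$, are periodic from then on, and satisfy
\begin{equation}
\label{cluster}
\frac{1}{1-u-a(u)}=1+u+\cdots+u^7 .
\end{equation}
Give a single edge the weight $t$, and a run $\omega$ of order $j$ the
weight $a_jt^{\abs\omega}$. Let $\gamma$ be a non-backtracking path. We
claim that the sum, over all ways of cutting $\gamma$ into single edges
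and runs, of the product of the weights, is $t^{\abs\gamma}$ if $\gamma$
is admissible and $0$ otherwise.

Indeed, a corner determines its face, so each run in $\gamma$ lies in a
unique maximal run in $\gamma$. Segments $I_c$ centred at different
vertices share no edge. So two runs overlap along $\gamma$ if and only if
they share a passage through a corner, and in particular maximal runs do
not overlap. Hence the sum is $t^{\abs\gamma}$ times a product over the
maximal runs. For a maximal run of order $j$, one has to cut its $j$
corners into single unused corners and groups of consecutive corners, so
that the factor is the coefficient of $u^j$ in~\eqref{cluster}. This
proves the claim.

Let $E$ be the set of oriented edges of $Y$, with reversal
$\mathrm e\mapsto\bar{\mathrm e}$. Let $C(\mathrm e,\mathrm e')$ be the
total weight of the single edges and runs whose first edge is $\mathrm e$
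and whose last edge is $\bar{\mathrm e}'$. This is a symmetric kernel on
$E$. Its entries lie in $\Q(t)$ because the $a_j$ are eventually
periodic. Let $\pi\colon\ell^2(E)\to\ell^2(Y)$ send each oriented edge to
its origin. The kernel $\pi^*\pi-I$ is the indicator of the pairs of
distinct edges having the same origin. So for small $t$, all series being
absolutely convergent, the claim reads
\[
K=I+\pi\,C\sum_{j\geq0}\big((\pi^*\pi-I)C\big)^j\pi^*
=I+\pi\,C\,(I+C-\pi^*\pi C)^{-1}\pi^* .
\]
Set $D=C(I+C)^{-1}$. Then $I+C-\pi^*\pi C=(I-\pi^*\pi D)(I+C)$, so that
\[
K=I+\pi D(I-\pi^*\pi D)^{-1}\pi^*=(I-\pi D\pi^*)^{-1},
\]
and we take $X=\pi D\pi^*$.

The kernel $C$ is block diagonal with blocks of bounded size. There is
one block for each face, made of both orientations of the extreme edges
of the $I_c$ for the corners $c$ of this face; every other edge gives a
block $\{\mathrm e,\bar{\mathrm e}\}$. So $D$ has the same blocks, and has
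entries in $\Q(t)$. A face has perimeter $12\times216$, hence diameter at
most $1296$.

Finally, runs of order at least $8$ have length at least
$7\times216=1512$. So up to $O(t^{1512})$ we may compute $X$ using only
single edges. This gives $t/(1-t^2)$ for adjacent vertices, $O(t^2)$ on
the diagonal and $0$ elsewhere. As $1512\geq1296+5$, the estimates
follow. The last assertion is Lemma~\ref{lemrational}.
\end{proof}

\subsection{Correcting the signs}

Some entries $X(x,y)$ may have the wrong sign, but they are much smaller
than the weight $t^{d(x,y)}$ of a shortest path from $x$ to $y$. The next
lemma lets us use the weight of such a path to compensate for them.
Inequalities between kernels are meant entrywise.

\begin{lem}
\label{lemspread}
Let
\[
P=\begin{pmatrix}\Delta-A&-B\\-B^*&M\end{pmatrix}
\]
be explicit, where $\Delta$ is a diagonal kernel with positive entries,
$A\geq0$ and $B\geq0$. For $p\geq1$ set
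\[
V=\sum_{j=0}^{p-1}(\Delta^{-1}A)^j\Delta^{-1}B\geq0,\qquad
B'=(A\Delta^{-1})^pB\geq0 .
\]
Then the following operator is explicit:
\[
\begin{pmatrix}\Delta-A&-B'\\-B'^*&M-B^*V-V^*B'\end{pmatrix}.
\]
\end{lem}

\begin{proof}
We have $(\Delta-A)V=B-B'$. So this operator is $U^*PU$ with
$U=\left(\begin{smallmatrix}I&V\\0&I\end{smallmatrix}\right)$, and
Remark~\ref{remstable} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propexplicit}]
Here $t>0$ is rational and tends to $0$. The first step is to move the
unwanted entries to new vertices. For each ordered pair $(x,y)$ in $Y$
with $2\leq d(x,y)\leq1296$, create a vertex $v_{xy}$, and call $x$ its
\emph{foot}. Let $Y'$ be the set of these vertices. Every $x\in Y$ is a
foot. Define $B\colon\ell^2(Y')\to\ell^2(Y)$ by
$B\delta_{v_{xy}}=t\,\delta_x$. Let $L$ be the operator on $Y'$ which acts
on each pair $\{v_{xy},v_{yx}\}$ by the matrix
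\[
\begin{pmatrix}1&X(x,y)/t^2\\X(x,y)/t^2&1\end{pmatrix}.
\]
With $U=\left(\begin{smallmatrix}I&0\\-LB^*&I\end{smallmatrix}\right)$,
the operator
\[
U^*\big((I-X)\oplus L^{-1}\big)U=
\begin{pmatrix}I-X+BLB^*&-B\\-B^*&L^{-1}\end{pmatrix}
\]
on $Y\sqcup Y'$ is explicit by Remark~\ref{remstable}. The term $BLB^*$
cancels all the entries of $X$ at distance at least $2$. So the upper
left block is $\Delta-A$, where $\Delta=I+O(t^2)$ is diagonal and $A$ is
supported on the edges of $Y$, with entries $t+O(t^2)$. The only
off-diagonal entries in the lower right block are the
$L^{-1}(v_{xy},v_{yx})=O(t^{d(x,y)+3})$.

Choose representatives $v_1,\ldots,v_n$ of the orbits in $Y\sqcup Y'$.
Apply Lemma~\ref{lemspread} with some $p>1296$ independent of $t$. If
$v,v'\in Y'$ have feet $x,x'$ with $d(x,x')<p$, then
\[
B^*V(v,v')\geq(1+o(1))\,t^{d(x,x')+2}.
\]
So for small $t$ the new $Y'$ block has non-positive off-diagonal
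entries, and these are negative whenever the feet are at distance less
than $p$. In particular the negative entries make $Y'$ a connected graph.
Taking $p$ large enough, the entry at $(v_i,gv_i)$ is negative for all
$v_i\in Y'$ and $g\in\Sigma\setminus\{e\}$. Moreover each $y\in Y$
satisfies $B'(y,v)>0$ for some $v\in Y'$, since a walk of length $p$
from $y$ ends at a foot.

All off-diagonal entries are now non-positive. Apply
Lemma~\ref{lemspread} once more, with the roles of $Y$ and $Y'$ exchanged
and with an integer $p'$ independent of $t$. Off-diagonal entries remain
non-positive, the negative entries inside $Y$ and inside $Y'$ remain
negative, and the mixed block remains non-zero. So the resulting operator
$P_+$ is Markovian and explicit. Its entry at two distinct vertices of
$Y$ is negative as soon as they have $B'$-neighbours joined by a path of
length less than $p'$ in the connected graph $Y'$. For $p'$ large enough,
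this covers the pairs $(v_i,gv_i)$ with $v_i\in Y$ and
$g\in\Sigma\setminus\{e\}$.

Lastly $n$, $p$ and $p'$ do not depend on $t$, so $P_+\to I$ when
$t\to0$.
\end{proof}

\section{A transcendental trace}
\label{sectrace}

In this section there is no constraint on signs. We write $a\equiv b$
when $a-b\in\Q$.

\begin{prop}
\label{proptrace}
There is an integer $r_0$ with the following property. For all
$\lambda_1,\lambda_2\in\Q$ and $\eps_0>0$, there exist a positive
$r_0\times r_0$ matrix $Q$ over $\Q G$, with entries supported in
$\Sigma$, and a transcendental real number $\zeta$, such that
$\norm{Q-I}_1<\eps_0$, $\abs\zeta<\eps_0$ and
\[
\Tr Q^{-1}\equiv\zeta,\qquad \Tr Q^{-2}\equiv\lambda_1\zeta+\lambda_2\zeta^2 .
\]
\end{prop}

The matrix $Q$ will be a direct sum of four matrices. The first one
produces $\zeta$, and the three others adjust $\Tr Q^{-2}$.

\subsection{A lacunary series}

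Let $\eps=1/q$ with $q\geq10$ an integer. Define elements of $\ell^1(G)$
by
\[
\sS=\sum_{n\geq1}\eps^{n-1}s^n,\qquad
\sU=\sum_w\eps^{\abs w-1}w,\qquad
\sR=\sS^*\,\sU\,\sS\,x_0^{-1},
\]
where $w$ ranges over the non-empty positive words in the $x_i$. Set
\[
\xi=\tau(\sR)=\scal{\sR}{1},\qquad\eta=\scal{\sS\sU}{\sU\sS}.
\]

\begin{lem}
\label{lemxi}
The number $\xi$ is equal to $\sum_{n\geq1}\eps^{9^n+2n-3}$ and is
transcendental. Moreover $\scal{\sR}{z\sR z^{-1}}=\xi^2$ and
$\norm{\sS^*\sU\sS}^2\in\Q+\Q\eta$.
\end{lem}

\begin{proof}
The equality $s^{-m}ws^n=x_0$ holds if and only if $m=n$ and
$w=\phi^n(x_0)$, which is a positive word of length $9^n$. This gives the
value of $\xi$. The $n$-th partial sum has denominator
$q_n=q^{9^n+2n-3}$, and differs from $\xi$ by a non-zero amount at most
$2/q_{n+1}<q_n^{-3}$. By Roth's theorem~\cite{R}, a real algebraic number
$\alpha$ admits only finitely many fractions $a/b$ with
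$0<\abs{\alpha-a/b}<b^{-3}$. So $\xi$ is transcendental.

The second assertion holds because $G_1\cap zG_1z^{-1}=\{e\}$.

For the third one, $s^jw=w's^{j'}$ means that $j=j'$ and $w'=\phi^j(w)$,
so that
\[
\eta=\sum_{j\geq1}\eps^{2j-2}\sum_w\eps^{\abs w+9^j\abs w-2}.
\]
Similarly, $s^{-m}ws^n=s^{-m'}w's^{n'}$ with $m'=m+j\geq m$ means that
$n'=n+j$ and $w'=\phi^j(w)$. Hence
$\norm{\sS^*\sU\sS}^2=(1-\eps^2)^{-2}\big(\norm{\sU}^2+2\eps^2\eta\big)$,
and $\norm\sU^2=9/(1-9\eps^2)$.
\end{proof}

\subsection{Matrices attached to automata}

By an \emph{automaton} we mean a finite set of states $p$, each with a
label $g_p\in G$ of length at most $1$, and a matrix $A$ of small
rational weights $A_{pp'}$, thought of as arrows from $p$ to $p'$. Set
\[
C_{pp'}=A_{pp'}\,g_{p'},\qquad W=\sum_{j\geq1}C^j,\qquad Z=I+W+W^* .
\]
So $W_{pp'}$ is the weighted sum, over the non-empty paths from $p$ to
$p'$, of the product of the labels of the states entered along the path.
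We have $Z=(I-C)^{-1}+(I-C^*)^{-1}-I$ and $CC^*=AA^*$. Hence
$(I-C)Z(I-C^*)=I-AA^*$, that is,
\begin{equation}
\label{poisson}
Z^{-1}=(I-C^*)(I-AA^*)^{-1}(I-C).
\end{equation}
Thus $Z^{-1}$ is a self-adjoint matrix over $\Q G$ with entries supported
in $\Sigma$. For a given number of states, it is close to $I$ when the
weights are small.

We build automata out of \emph{stages} of the following kinds:
\begin{itemize}
\item stage $\sS$ (resp.\ $\sS^*$): one state labelled $s$ (resp.\
$s^{-1}$), with a loop of weight~$\eps$;
\item stage $\sU$: nine states labelled by the $x_i$, with all $81$
arrows between them, of weight $\eps$;
\item stage $g$, for $g\in G$ of length at most $1$: one state labelled
$g$, with no loop.
\end{itemize}
A \emph{chain} is a sequence of stages placed between a source $o$ and a
sink $o'$, both labelled $e$. There are \emph{connecting arrows} from $o$
to each state of the first stage, from each state of a stage to each
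state of the next one, and from each state of the last stage to $o'$. We
use only the five chains
\[
(\sS^*,\sU,\sS,x_0^{-1}),\quad(z,\sS^*,\sU,\sS,x_0^{-1},z^{-1}),\quad(e),
\quad(\sS,\sU),\quad(\sU,\sS).
\]
We name them after the product of their stages, namely $\sR$,
$z\sR z^{-1}$, $1$, $\sS\sU$ and $\sU\sS$. Give the connecting arrows a
rational weight $\delta$, except possibly for those entering $o'$, which
get a rational weight $\delta'$. Then $W_{oo'}$ is the product of the
stages times a monomial in $\delta,\delta'$.

\begin{lem}
\label{lemchain}
For each of these chains and any two states $p,p'$, we have
$\norm{W_{pp'}}^2\equiv c'\eta$, where $c'\in\Q$ tends to $0$ with
$(\delta,\delta')$ for fixed $\eps$. For the last three chains we can
take $c'=0$.
\end{lem}

\begin{proof}
Up to a rational factor and to multiplication on both sides by elements
of $G$, the entry $W_{pp'}$ is the product of the series of the stages
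from that of $p$ to that of $p'$, except that $\sU$ is replaced with
$1+\eps\sU$ if $p$ or $p'$ lies in stage $\sU$.

If both $\sS^*$ and $\sS$ occur, this product is $\sS^*\sU\sS$ and the
rational factor is $O(\delta^2)$, so Lemma~\ref{lemxi} applies. Otherwise
it involves at most one series supported in $\langle s\rangle$ and at
most one supported in $F$. Since $F\cap\langle s\rangle=\{e\}$, its squared
norm is the product of their squared norms, which are rational.
\end{proof}

Now take either one chain, or two chains sharing only their source and
sink. A closed path stays in one stage and reads a non-trivial element of
$G$, so $\Tr W=\Tr W^2=0$. Therefore
\begin{equation}
\label{traces}
\Tr Z\equiv0,\qquad\Tr Z^2\equiv2\sum_{p,p'}\norm{W_{pp'}}^2 .
\end{equation}

\begin{lem}
\label{lemadjust}
Let $(\sT_1,\sT_2)$ be one of the pairs $(\sR,1)$, $(\sR,z\sR z^{-1})$,
$(\sS\sU,\sU\sS)$. For each small $c\in\Q$, we can choose the connecting
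weights in the automaton made of these two chains so that
\[
\Tr Z\equiv0,\qquad\Tr Z^2\equiv c\,\scal{\sT_1}{\sT_2}+c'\eta
\]
with $c'\in\Q$. For fixed $\eps$, the connecting weights and $c'$ tend to
$0$ with $c$. For the third pair, $c'=0$.
\end{lem}

\begin{proof}
Use weight $\delta'$ for the arrows entering $o'$ from the second chain,
and $\delta$ for all other connecting arrows. The only entry of $W$
involving both chains is $W_{oo'}=\delta^a\sT_1+\delta'\delta^b\sT_2$,
where $a,b$ are fixed integers. By~\eqref{traces} and
Lemma~\ref{lemchain} we get the formula with $c=4\delta'\delta^{a+b}$.
Every small rational $c$ is of this form with $\delta,\delta'$ small and
rational.
\end{proof}

\subsection{Proof of Proposition~\ref{proptrace}}

Fix $\eps$, small in terms of $\eps_0$. In this proof $\delta>0$ is
rational and tends to $0$, and $o(1)$ stands for a \emph{rational} number
tending to $0$ with $\delta$.

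Let $Z$ be the matrix of the single chain $\sR$, with all connecting
weights equal to $\delta$. Its block on $\{o,o'\}$ is
$\left(\begin{smallmatrix}1&\delta^5\sR\\\delta^5\sR^*&1\end{smallmatrix}\right)$.
We bring $\xi$ onto the diagonal by a change of basis. Let $b=O(\delta)$
be rational and let $\beta=(1+\sqrt{-1})\,b$, so that
$\operatorname{Re}\beta=b$ and $\operatorname{Re}\beta^2=0$. Denoting
matrix units by $E_{pp'}$, set
\[
T=I+\beta E_{oo'},\quad Z_b=TZT^*,\quad
M=T^*T-I=\beta E_{oo'}+\bar\beta E_{o'o}+\abs\beta^2E_{o'o'} .
\]
Then
\[
\Tr Z_b=\Tr Z+\Tr MZ\equiv2b\,\delta^5\xi .
\]
Next, $\Tr Z_b^2=\Tr Z^2+2\Tr MZ^2+\Tr(MZ)^2$. With
$\nu=\tau\big((Z^2)_{oo'}\big)$ we have
\begin{align*}
\Tr MZ^2&=2b\,\nu+\abs\beta^2\Big(1+\sum_p\norm{W_{po'}}^2\Big),\\
\Tr(MZ)^2&=2\operatorname{Re}(\beta^2)\,\delta^{10}\tau(\sR^2)
+4b\abs\beta^2\delta^5\xi+2\abs\beta^2+\abs\beta^4 .
\end{align*}
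The term in $\tau(\sR^2)$ vanishes. By~\eqref{traces} and
Lemma~\ref{lemchain} we are left with
\[
\Tr Z_b^2\equiv4b\,\nu+o(1)\,\xi+o(1)\,\eta .
\]

To get rid of $\nu$, set $\lambda=1+\delta$ and consider
$Z_\delta\oplus\lambda Z_{-\delta/\lambda^2}$. Write it as
$Z'+\sqrt{-1}\,Z''$ with $Z',Z''$ real, and set
$Z^{(0)}=\left(\begin{smallmatrix}Z'&-Z''\\Z''&Z'\end{smallmatrix}\right)$.
This last operation respects products and adjoints, and doubles the trace
of self-adjoint matrices. The two terms in $\nu$ cancel, so that
\[
\Tr Z^{(0)}\equiv\zeta,\qquad
\Tr\big(Z^{(0)}\big)^2\equiv o(1)\,\xi+o(1)\,\eta,\qquad\text{where }\
\zeta=\frac{4\delta^7}{1+\delta}\,\xi .
\]

We have $\lambda_1\zeta+\lambda_2\zeta^2=o(1)\,\xi+o(1)\,\xi^2$. The
scalar products of the three pairs in Lemma~\ref{lemadjust} are $\xi$,
$\xi^2$ and $\eta$. So the first two pairs provide matrices $Z^{(1)}$ and
$Z^{(2)}$ with rational traces such that
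\[
\Tr\big(Z^{(0)}\oplus Z^{(1)}\oplus Z^{(2)}\big)^2\equiv
\lambda_1\zeta+\lambda_2\zeta^2+o(1)\,\eta ,
\]
and then the third pair provides a matrix $Z^{(3)}$ with rational trace
which cancels the term in $\eta$.

Let $Q$ be the inverse of $Z^{(0)}\oplus\cdots\oplus Z^{(3)}$. It has the
required traces, and its size $r_0$ is an absolute constant.
By~\eqref{poisson} its entries lie in $\Q G$ and are supported in
$\Sigma$. All connecting weights, as well as $\beta$, $\lambda-1$ and
$\zeta$, tend to $0$ with $\delta$. So if $\eps$ and then $\delta$ are
small enough, $Q$ is positive, $\norm{Q-I}_1<\eps_0$ and
$\abs\zeta<\eps_0$. \qed

\section{Construction of the random walk}
\label{secend}

We now build a Markovian matrix satisfying~\eqref{critical} with $\theta$
transcendental. Each vertex of $P_+$ is replaced with a finite fibre. The
operator $P_+$ will act on the functions which are constant on the
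fibres, and $Q$ on functions with mean zero.

\subsection{Superposing the two operators}

Let $n$ and $r_0$ be given by Propositions~\ref{propexplicit}
and~\ref{proptrace}, and let $r=r_0+8$. Let $\Omega$ be the group of
$r\times r$ signed permutation matrices, $N=\abs\Omega$ and $k=nN$.

Let $\Pi$ be the $\Omega\times\Omega$ matrix with all entries equal to
$1/N$. To an $r\times r$ matrix $M$ over $\ell^1(G)$ associate the
$\Omega\times\Omega$ matrix
\[
\Phi(M)_{\alpha\alpha'}=\frac rN\tr(\alpha^{-1}M\alpha').
\]
The average of $\alpha_{ab}\alpha_{a'b'}$ over $\Omega$ is $1/r$ if
$(a,b)=(a',b')$ and $0$ otherwise. It follows that
$\Phi(MM')=\Phi(M)\Phi(M')$. Also $\Phi(M^*)=\Phi(M)^*$, and
$\Pi\Phi(M)=\Phi(M)\Pi=0$ since the elements of $\Omega$ sum to zero.

Suppose we are given a rational $\kappa\in(0,1)$, matrices $P_+$ and $Q$
as in the two propositions, and $8\times8$ diagonal matrices
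$D_1,\ldots,D_n$ with positive rational entries. Set
$Q_i=Q\oplus D_i^{-1}$, and define a $k\times k$ matrix over $\Q G$,
indexed by $\{1,\ldots,n\}\times\Omega$, by
\begin{equation}
\label{defP}
P=P_+\otimes\Pi+\kappa^{-1}\bigoplus_{i=1}^n\big(I-\Pi+\Phi(Q_i-I)\big).
\end{equation}
With respect to the orthogonal projections $\Pi$, $\Phi(I)$ and
$I-\Pi-\Phi(I)$, this is the direct sum of $P_+$, of the
$\kappa^{-1}\Phi(Q_i)$, and of the scalar $\kappa^{-1}$. So $P$ is
positive, and $P^{-j}$ is given by~\eqref{defP} with $P_+^{-j}$,
$\kappa^{j}$, $Q_i^{-j}$ in place of $P_+$, $\kappa^{-1}$, $Q_i$. Thus at
a vertex $v$ in the orbit indexed by $(i,\alpha)$, we have for $j=1,2$
\begin{equation}
\label{diagonal}
N\,P^{-j}(v,v)=u_{ij}+(N-1)\kappa^j+r\kappa^j\big(\Tr Q^{-j}-r_0+\tr D_i^j-8\big),
\end{equation}
where $u_{ij}=\tau\big((P_+^{-j})_{ii}\big)$. The numbers $u_{ij}$ are
\emph{rational}, because $P_+$ is explicit.

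\subsection{Choice of the parameters}

We begin with $\kappa$. Set
\[
c=\frac{k}{(k-1)N},\qquad a=1+(N-1)\kappa,\qquad
\sigma=\frac{ca^2-1-(N-1)\kappa^2}{r\kappa^2}.
\]
The numerator of $\sigma$ is a polynomial in $\kappa$, equal to $c-1<0$
at $0$ and to $N/(k-1)>0$ at $1$. Taking $\kappa$ rational and slightly
larger than its largest root in $(0,1)$, we get
\begin{equation}
\label{sigmasmall}
\sigma>0,\qquad16\,r\sqrt\sigma<1-\kappa .
\end{equation}
From now on $\kappa$ is fixed. Choose $P_+$ very close to $I$. Then
choose $Q$ and $\zeta$ by Proposition~\ref{proptrace}, with
\[
\lambda_1=2ca/\kappa,\qquad\lambda_2=cr,
\]
and with $\eps_0$ very small depending on $P_+$. Set
\[
\theta=\frac{a+r\kappa\zeta}{N}.
\]

Conditions~\eqref{critical} ask that $NP^{-1}(v,v)=a+r\kappa\zeta$ and
\[
NP^{-2}(v,v)=c\,(a+r\kappa\zeta)^2=ca^2+r\kappa^2(\lambda_1\zeta+\lambda_2\zeta^2).
\]
By~\eqref{diagonal}, they hold if and only if $\tr D_i=y_i$ and
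$\tr D_i^2=y'_i$ for all $i$, where
\begin{align*}
y_i&=8-\big(\Tr Q^{-1}-\zeta-r_0\big)-\frac{u_{i1}-1}{r\kappa},\\
y'_i&=8+\sigma-\big(\Tr Q^{-2}-\lambda_1\zeta-\lambda_2\zeta^2-r_0\big)-\frac{u_{i2}-1}{r\kappa^2}.
\end{align*}
These numbers are rational, and are as close as we wish to $8$ and
$8+\sigma$ respectively. So $y'_i-y_i^2/8$ is a rational number close to
$\sigma$, hence positive. By Lagrange's four-square theorem we can write
\[
y'_i-y_i^2/8=2\,(w_{i1}^2+w_{i2}^2+w_{i3}^2+w_{i4}^2)
\]
with rational $w_{il}$. Let $D_i$ have the eight diagonal entries
$y_i/8\pm w_{il}$. Then~\eqref{critical} holds. Besides, these entries
are within $\sqrt\sigma<1/2$ of $1$. So they are positive, and
$\norm{D_i^{-1}-I}_1\leq16\sqrt\sigma$.

It remains to check that $P$ is Markovian. By~\eqref{defP}, the
coefficient at $g\in G$ of the entry of $NP$ indexed by $(i,\alpha)$ and
$(i',\alpha')$ is $(P_+)_{ii'}(g)$ if $i\neq i'$ or if $g\notin\Sigma$. In
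the remaining cases we use the bound $\abs{\tr(\alpha^{-1}M\alpha')}\leq\norm M_1$
for a scalar matrix $M$.
\begin{itemize}
\item If $i=i'$ and $g\in\Sigma\setminus\{e\}$, this coefficient is at
most $(P_+)_{ii}(g)+r\eps_0/\kappa$. This is negative for small $\eps_0$,
since $(P_+)_{ii}(g)<0$.
\item If $i=i'$, $g=e$ and $\alpha\neq\alpha'$, it is at most
\[
(P_+)_{ii}(e)-\frac1\kappa+\frac r\kappa\big(\eps_0+16\sqrt\sigma\big).
\]
By~\eqref{sigmasmall} this is negative when $P_+$ is close to $I$ and
$\eps_0$ is small.
\end{itemize}
So all off-diagonal entries of the kernel $P$ are non-positive. They are
negative inside each fibre, and between two fibres whenever the
corresponding entry of $P_+$ is negative. As $P_+$ is Markovian, so is
$P$.

Proposition~\ref{proptree} now provides a measure $\mu$ on $G*F_{k-1}$
with
\[
\rho(\mu)=\frac1{m_1}\left(m_0-\frac{(k-1)N}{a+r\kappa\zeta}\right).
\]
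Every number on the right is rational except $\zeta$, which is a non-zero
rational multiple of the transcendental number
$\xi=q^3\sum_{n\geq1}q^{-(9^n+2n)}$. Theorem~\ref{thmmain} follows.

\end{document}
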